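\documentclass[10pt,a4paper]{amsart}
\usepackage{amsfonts,amssymb,amsthm,cite}
\usepackage{hyperref}

\DeclareMathOperator\ind{ind}
\DeclareMathOperator\Ind{Ind}
\DeclareMathOperator\Tr{Tr}
\DeclareMathOperator\tr{tr}
\DeclareMathOperator\ch{ch}
\DeclareMathOperator\Ch{Ch}
\DeclareMathOperator\Td{Td}
\DeclareMathOperator\cl{cl}
\DeclareMathOperator\End{End}
\DeclareMathOperator\Op{Op}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\title[A topological index formula for $G$-operators]{A topological index formula for elliptic operators associated with discrete groups of quantized canonical transformations}
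\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute the localized indices of elliptic operators associated with an arbitrary discrete group of quantized canonical transformations. At an element of finite order, the index is the pairing of the Chern character of the principal symbol with an equivariant Todd class of the fixed point set, twisted by a line bundle of coherent states. At elements of infinite order it vanishes, as a consequence of the recent solution of the $\ell^1$-Bass conjecture. We obtain a cohomological formula for the Fredholm index with no restriction on the group. For unitary representations of groups with the Haagerup property, we also give a formula for symbols which are invertible only in the $C^*$-crossed product. Property (T) obstructs this extension.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

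Let a discrete group $G$ act on functions on a closed manifold $M$ by operators $\Phi_\gamma$. Finite sums $D=\sum D_\gamma\Phi_\gamma$ with pseudodifferential coefficients are known as $G$-operators. Most is known about them when the $\Phi_\gamma$ are shifts along diffeomorphisms of $M$. For the Fredholm theory in this case see \cite{AnLe}. Index formulas were found for isometric actions \cite{NSS} and for a single diffeomorphism \cite{SaSt}. For general groups of diffeomorphisms, the contribution of the identity element was computed by Perrot and Rodsphon \cite{Per,PeRo}.

Savin, Schrohe and Sternin \cite{SSS} allowed the $\Phi_\gamma$ to be quantized canonical transformations, so that $G$ acts on the cosphere bundle $X=S^*M$ but not on $M$. The resulting index problem contains that of Atiyah and Weinstein, solved in \cite{EpMe,LNT}. Savin and Schrohe \cite{SS} call $D$ elliptic if its principal symbol is invertible in the algebraic crossed product $C^\infty(X)\rtimes G$, and they split the Fredholm index into indices $\ind_gD$ localized at conjugacy classes. Their main theorem identifies $\ind_gD$, for $g$ of finite order, with an algebraic index defined by the complete semiclassical symbol. They leave open its computation in topological terms. For $g$ of infinite order they prove $\ind_gD=0$ if some homomorphism $G\to\mathbb Z$ is nonzero at $g$. Their formula for the Fredholm index is stated for finite extensions of Abelian groups and for torsion free groups of polynomial growth.

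Three further results are close to this problem. Gorokhovsky, de Kleijn and Nest \cite{GKN} proved an algebraic index theorem for crossed products of formal deformations by discrete groups, for cocycles supported at the identity. An index formula for isometric metaplectic actions on $\RR^n$ was obtained in \cite{SS2}. Very recently, Deeley, Goffeng, Masters and Rezaei \cite{DGMR} identified the $KK$-class of a family of Szeg\H o projections with the Dirac class, for proper actions by contact transformations and, in the $\gamma$-part, for groupoids with a $\gamma$-element.

In this article we compute $\ind_gD$ for every discrete group and every $g\in G$. The result is
\begin{equation}\label{intro}
\ind_gD=
\begin{cases}
\displaystyle\Bigl\langle\frac{\ch_g(L)\,\Td(E^g)}{\ch_g(\lambda_{-1}\cN^*)},\ \ch_g\sigma(D)\Bigr\rangle& \text{if $g$ has finite order},\\[3mm]
0&\text{if $g$ has infinite order}.
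\end{cases}
\end{equation}
The pairing is between the equivariant cohomology and homology of the fixed point set $X^g$ with respect to the centralizer of $g$. The bundles $E^g$ and $\cN$ are the tangent and normal bundles of the fixed point set in $T^*M\setminus0$, and $L$ is a line bundle determined by the principal symbols of the $\Phi_\gamma$. Summing \eqref{intro} over the conjugacy classes gives the Fredholm index. For $g$ of finite order we also compute the higher indices associated with cyclic cocycles on the group algebra, a question mentioned in \cite{SS}.

Two difficulties have to be overcome. First, the action preserves no metric and no almost complex structure, and the index depends on the amplitudes of the $\Phi_\gamma$ as well as on the action. We therefore work on the bundle of all compatible complex structures, where the action of the $\Phi_\gamma$ on coherent states defines $L$. Second, $G$ is not assumed to satisfy any assembly conjecture, so the symbol cannot be deformed to a geometric cycle in $K$-theory. We make this reduction in cyclic homology instead, where it is possible for every group. The algebraic index theorem is not used.

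The paper is organized as follows. In Section~\ref{sec2} we construct $L$ and the Todd class. Section~\ref{sec3} contains an index theorem for families whose transition functions are quantized canonical transformations (Theorem~\ref{families}). Bundles of this kind were studied in \cite{MaMe}, and the theorem is a counterpart of the result of \cite{DGMR} on proper actions. Its proof combines two familiar ideas: duality by means of the diagonal \cite{CoSk}, and the computation of the index of a Bott element by the harmonic oscillator, cf.~\cite{ENN,Sim}. In Section~\ref{sec4} we show that such families determine the localized indices. The idea of testing a cyclic cocycle on geometric cycles goes back to Connes \cite[Chapter III]{Co}. Section~\ref{sec5} contains the main result (Theorem~\ref{main}), the formula for the Fredholm index, and the case of symbols which are invertible only in the $C^*$-crossed product (Theorem~\ref{cstar}).

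The second line of \eqref{intro} is a short deduction from the $\ell^1$-Bass conjecture, proved for all groups in the recent preprint \cite{OAI}. Only Proposition~\ref{vanish} and Corollary~\ref{fredholm} depend on that preprint. Some input of this kind is unavoidable, since the second line of \eqref{intro} implies the Bass conjecture for complex group rings (Remark~\ref{bass}).

\section{Coherent States and the Equivariant Todd Class}\label{sec2}

\paragraph{\bf Notation.}
Let $M$ be a closed manifold of dimension $n$. We put $Y=T^*M\setminus0$ and $X=Y/\RR_+$, and give $Y$ the symplectic form $\omega=\sum d\xi_j\wedge dx_j$. Operators act on the space $\cH$ of square integrable half-densities, and $\Psi^m$ denotes the classical pseudodifferential operators of order at most $m$. A \emph{quantized canonical transformation} is a classical Fourier integral operator of order zero associated with the graph of a homogeneous canonical transformation $\kappa:Y\to Y$.

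Throughout, $\gamma\mapsto\Phi_\gamma$ is a representation of a discrete group $G$ by quantized canonical transformations. It need not be unitary or faithful. It induces actions of $G$ on $Y$ and $X$. By Egorov's theorem, $G$ acts on the Fr\'echet algebra $\Psi^0$ by $\gamma(A)=\Phi_\gamma A\Phi_\gamma^{-1}$. These automorphisms preserve the order, are continuous by the closed graph theorem, and induce the geometric action on principal symbols.

\paragraph{\bf Semiclassical operators.}
We call a smooth function on $T^*M$ \emph{admissible} if it is constant near the zero section and homogeneous of degree zero outside a compact set. Let $\Op_h$ be a semiclassical quantization with $\Op_h(1)=1$, see \cite{Zw}. For admissible $a$ and fixed $h$ we have $\Op_h(a)\in\Psi^0$. For admissible $a,b$ and an invertible quantized canonical transformation $\Phi$, we have in the operator norm
\begin{equation}\label{calculus}
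\begin{gathered}
\Op_h(a)\Op_h(b)=\Op_h(ab)+O(h),\qquad \Op_h(a)^*=\Op_h(\bar a)+O(h),\\
\Phi\Op_h(a)\Phi^{-1}=\Op_h(a\circ\kappa^{-1})+O(h).
\end{gathered}
\end{equation}
The first line is standard. For the second, we may assume that $a$ vanishes near the zero section. Then $h^{-1}a(x,h\xi)$ is bounded in $S^1_{1,0}$. The remainder in the usual Egorov theorem \cite[Section 25.3]{Ho} for this family is bounded in $\Psi^0_{1,0}$, and hence on $\cH$. All three estimates are uniform for compact smooth families of symbols.

\paragraph{\bf Coherent states.}
Let $\cJ\to Y$ be the bundle whose fiber at $y$ consists of the complex structures $J$ on $T_yY$ compatible with $\omega$. It carries the tautological complex vector bundle $E$ with fibers $(T_yY,J)$. The group $G$ acts on $\cJ$ and on $E$.

In a chart on $M$, the structure $J$ is described by a symmetric matrix $Z$ with $\operatorname{Im}Z>0$: the vectors of type $(1,0)$ are those with $\delta\xi=Z\,\delta x$. For $y=(x_0,\xi_0)$ and a Schwartz function $\varphi$ on $\RR^n$ put
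\[
U_h^y\varphi(x)=h^{-n/4}\chi(x)\,e^{i\xi_0\cdot(x-x_0)/h}\varphi\bigl((x-x_0)/\sqrt h\bigr),
\]
where $\chi$ is supported in the chart and equal to $1$ near $x_0$. Taylor's formula gives
\begin{equation}\label{taylor}
\Op_h(a)U^y_h\varphi=U^y_h\Bigl(a(y)+\sqrt h\,\bigl(\partial_xa(y)\cdot w+\partial_\xi a(y)\cdot D_w\bigr)\Bigr)\varphi+O(h),
\end{equation}
where $w$ is the variable of $\varphi$. The \emph{coherent state} at $(y,J)$ is
\[
\psi_h^{y,J}=U_h^y\varphi_Z,\qquad \varphi_Z(w)=e^{iZw\cdot w/2}.
\]
A change of chart multiplies it by a positive Jacobian factor, up to an error $o(1)$ in $\cH$. The next lemma is known, cf.~\cite{GUW}; we include the computation in order to make $L$ explicit.

\begin{lemma}\label{coherent}
Let $\Phi$ be an invertible quantized canonical transformation associated with $\kappa$. Then, locally uniformly in $(y,J)$,
\[
\Phi\psi_h^{y,J}=c(y,J)\,\psi_h^{\kappa y,\kappa_*J}+o(1)\qquad\text{in }\cH.
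\]
The function $c$ is smooth, nowhere zero, and determined by the principal symbol of $\Phi$.
\end{lemma}

\begin{proof}
Let $\kappa(x_0,\xi_0)=(x_1,\xi_1)$. The coherent state is $O(h^\infty)$ microlocally outside any conic neighborhood of $y$. In a suitable chart at $x_0$, see \cite[Proposition 25.3.3]{Ho}, we may therefore assume that
\[
\Phi u(x)=(2\pi)^{-n}\int e^{iS(x,\eta)}b(x,\eta)\hat u(\eta)\,d\eta,
\]
where $S$ is a generating function of $\kappa$ and $b$ has leading term $b_0$ of degree zero. At $(x_1,\xi_0)$ we have $S_\eta=x_0$, $S_x=\xi_1$ and, by homogeneity, $S=x_0\cdot\xi_0$. We substitute $x=x_1+\sqrt h\,w$ and $\eta=(\xi_0+\sqrt h\,\zeta)/h$ and obtain
\[
\Phi\psi_h^{y,J}(x)=h^{-n/4}(2\pi)^{-n}\int e^{i(S(x,\eta)-x_0\cdot\eta)}\,b(x,\eta)\,\hat\varphi_Z(\zeta)\,d\zeta+O(h^\infty).
\]
Fix a small $\delta>0$. The region $|\zeta|>h^{-\delta}$ is negligible, since $\hat\varphi_Z$ is a Gaussian. The $\zeta$-gradient of the phase has length at least $c_1|w|-c_2|\zeta|$ with $c_1>0$, so the region $|w|>h^{-2\delta}$ is negligible by integration by parts. In the remaining region the phase equals
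\[
\xi_1\cdot w/\sqrt h+q(w,\zeta)+O(h^{1/2-6\delta}),
\]
where $q$ is the quadratic Taylor term of $S$. The Gaussian integral with phase $q$ now gives the assertion, with
\begin{equation}\label{cformula}
c=b_0(x_1,\xi_0)\det(1-ZS_{\eta\eta})^{-1/2}
\end{equation}
and with $Z$ replaced by $S_{xx}+S_{x\eta}(Z^{-1}-S_{\eta\eta})^{-1}S_{\eta x}$, which is the matrix of $\kappa_*J$. The square root in \eqref{cformula} is continued along $tS_{\eta\eta}$, $0\le t\le1$. Since $\Phi$ is invertible, $c\neq0$.
\end{proof}

\begin{definition}
Consider the space of bounded families $(u_h)_{0<h\le1}$ in $\cH$ modulo those which tend to zero as $h\to0$. We denote by $L\to\cJ$ the line bundle whose fiber at $(y,J)$ is the line spanned by $\psi_h^{y,J}$ in this space.
\end{definition}

By Lemma~\ref{coherent}, the operators $\Phi_\gamma$ make $L$ a $G$-equivariant line bundle.

\paragraph{\bf The Todd class.}
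For $g\in G$ of finite order, we write $C$ for the cyclic group generated by $g$, $\Gamma$ for the centralizer of $g$, and $F=X^g$. The set $Y^g$ is a conic symplectic submanifold and $F=Y^g/\RR_+$. We write $\dim F=2m-1$, where $m$ may depend on the component. We orient $Y^g$ by $\omega^m$, and $F$ by $\alpha\wedge(d\alpha)^{m-1}$, where $\alpha$ is the contact form obtained from $\xi\,dx$. These orientations are $\Gamma$-invariant.

Let $F_\Gamma=F\times_\Gamma E\Gamma$. All homology and cohomology groups have complex coefficients. The fibers of $\cJ^g\to F$ are contractible, so $\Gamma$-equivariant vector bundles over $\cJ^g$ have characteristic classes in $H^*(F_\Gamma)$. If $g$ acts on such a bundle $V$ with eigenbundles $V_\lambda$, we put $\ch_gV=\sum\lambda\ch V_\lambda$. Over $\cJ^g$ we have $E=E^g\oplus\cN$, where $E^g$ is the fixed part.

\begin{definition}
The \emph{Todd class} of the representation $\Phi$ at $g$ is
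\[
\Td_g(\Phi)=\frac{\ch_g(L)\,\Td(E^g)}{\ch_g(\lambda_{-1}\cN^*)}\in\prod_{j\ge0}H^{2j}(F_\Gamma).
\]
\end{definition}

\begin{remark}
For shift operators, $c$ is positive by \eqref{cformula}, so that $\ch_gL=1$. Moreover, $E$ is equivariantly isomorphic to the pullback of $TM\otimes\CC$. Then $\Td_g(\Phi)$ is the $\Gamma$-equivariant version of the class in the Atiyah--Segal--Singer fixed point formula.
\end{remark}

\section{An Index Theorem for Families}\label{sec3}

\paragraph{\bf Flat families.}
Fix $g$ of finite order and a principal $\Gamma$-bundle over a closed manifold $B$. A subscript $B$ denotes an associated bundle; thus we have $X_B$, $Y_B$, $F_B$, $\cJ_B$, $\cH_B$ and so on. The group $C$ is central in $\Gamma$, so it acts on the fibers of these bundles.

Using partitions of unity and averaging, we choose the following $C$-invariant data: a splitting $Y_B=X_B\times\RR$, where the coordinate $t\in\RR$ is the logarithm of a positive function homogeneous of degree one; a metric on the fibers of $X_B$; a section of $\cJ_B\to Y_B$; and an inner product on $\cH_B$. The section turns $E$ and $L$ into bundles over $Y_B$, and $E$ is the vertical tangent bundle of $\pi:Y_B\to B$. Hence there is a Gysin map
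\[
\pi_!:K^0_C(Y_B)\longrightarrow K^0_C(B)
\]
in $K$-theory with compact supports. The inner product is locally given by a positive combination of the operators $\Phi_\gamma^*\Phi_\gamma\in\Psi^0$. Therefore the norm closure $\overline\Psi$ of $\Psi^0$ gives a bundle of $C^*$-algebras over $B$.

Every element of $K^0_C(Y_B)=K^1_C(X_B)$ is given by a smooth $C$-equivariant map $u:X_B\to GL(V)$, where $V$ is a finite-dimensional representation of $C$. Its class $[u]\in K^0_C(Y_B)$ is that of an endomorphism of $V$ equal to $1$ for $t\ll0$ and to $u$ for $t\gg0$. A $C$-invariant family of operators with principal symbol $u$ has an index $\ind u\in K^0_C(B)$. Integrating $\ch_g[u]$ over $t$ gives the class on $F_B$
\begin{equation}\label{oddch}
\ch_g(u)=-\sum_{k\ge0}\frac{k!}{(2\pi i)^{k+1}(2k+1)!}\tr\bigl(g_V(u^{-1}du)^{2k+1}\bigr).
\end{equation}
In integrals over fibers, the fiber variables are written first.

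\begin{theorem}\label{families}
We have $\ind u=\pi_!([u]\cdot L)$ in $K^0_C(B)$. Consequently,
\begin{equation}\label{RR}
\ch_g(\ind u)=\int_{F_B/B}\Td_g(\Phi)\ch_g(u).
\end{equation}
\end{theorem}

Formula \eqref{RR} follows from the first assertion by the equivariant Riemann--Roch formula \cite{AS}. The proof of the first assertion occupies the rest of this section.

\paragraph{\bf Reduction to the diagonal.}
For a locally compact $C$-space $W$ over $B$, the extension
\[
0\longrightarrow C_0(W;\cK_B)\longrightarrow C_0(W;\overline\Psi_B)\longrightarrow C_0(W\times_BX_B)\longrightarrow0,
\]
where $\cK$ denotes the compact operators, defines an index map
\[
\ind_W:K^0_C(W\times_BY_B)\longrightarrow K^0_C(W).
\]
These maps commute with extension by zero from open subsets of $W$ and with products by $K$-classes on the parameter space, in particular by Thom classes. A Gysin map is composed of a Thom isomorphism, an extension by zero and an inverse Bott isomorphism. Hence
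\begin{equation}\label{gysin}
\ind_B\circ\,(\mathrm{pr}_2)_!=\pi_!\circ\ind_{Y_B},
\end{equation}
where $\mathrm{pr}_2:Y_B\times_BY_B\to Y_B$ is the projection along the parameter space.

The embedding $X_B\to X_B\times_BY_B$, $p\mapsto(p,(p,0))$, has normal bundle $E$. Let $\theta\in K_C^0(X_B\times_BY_B)$ be its Thom class. We shall prove that
\begin{equation}\label{bott}
\ind_{X_B}\theta=[L]\in K^0_C(X_B).
\end{equation}
This implies the theorem. Indeed, the diagonal $\Delta:Y_B\to Y_B\times_BY_B$ is properly homotopic, through the embeddings $(x,t)\mapsto((x,t),(x,st))$, $0\le s\le1$, to the pullback of the above embedding. Thus $\Delta_![u]=[u]\cdot\theta$, where $[u]$ is taken on the first factor. Since $(\mathrm{pr}_2)_!\Delta_!$ is the identity, \eqref{gysin} and \eqref{bott} give
\[
\ind u=\ind_B(\mathrm{pr}_2)_!([u]\cdot\theta)=\pi_!\ind_{Y_B}([u]\cdot\theta)=\pi_!([u]\cdot L).
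\]

\paragraph{\bf The Bott family.}
For $p\in X_B$ let $E_p=T_pX\oplus\RR\partial_t$ be the fiber of $E$ at $(p,0)$, with its Hermitian metric. For $v\in E_p$ let $\iota_v$ be the contraction on $\bigwedge E_p^*$ and put $\cl(v)=\iota_v+\iota_v^*$. The Thom class is represented by $\cl(v):\bigwedge^{\rm ev}E_p^*\to\bigwedge^{\rm odd}E_p^*$.

Choose cut-off functions $\chi_p,\rho_p$ of the distance from $p$, supported within the injectivity radius, such that $\rho_p=1$ near $p$ and $\chi_p=1$ on the support of $\rho_p$. Let $\tau$ be a smooth nondecreasing function equal to $t$ near $0$ and to $\pm1$ for $\pm t\ge2$. Let $\phi(t)$ be smooth, equal to $0$ for $t\le-3$ and to $1$ for $t\ge-2$. On the fiber of $Y_B$ over the base point of $p$ we define
\[
v_p(x,t)=\phi(t)\chi_p(x)\exp_p^{-1}(x)+\bigl(\rho_p(x)(1+\tau(t))-1\bigr)\partial_t\in E_p.
\]
This function equals $-\partial_t$ for $t\le-3$ and is independent of $t$ for $t\ge2$, so it is admissible. Its only zero is $(p,0)$, where its differential is the identity. By excision, $\cl(v_p)$ represents $\theta$.

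We quantize $\cl(v_p)$ in local trivializations, patch by a partition of unity in $p$, and average over $C$. This gives a $C$-invariant family of Fredholm operators
\[
A_{p,h}:\cH\otimes\textstyle\bigwedge^{\rm ev}E_p^*\longrightarrow\cH\otimes\bigwedge^{\rm odd}E_p^*,
\]
whose index is $\ind_{X_B}\theta$ for every $h$. By \eqref{calculus}, $A_{p,h}=\Op_h(\cl(v_p))+O(h)$ in each trivialization. Let $\psi_h^p$ be the coherent state at $(p,0)$ for the chosen complex structure.

\begin{lemma}\label{oscillator}
For small $h$ and all $p$, the operator $A_{p,h}$ is surjective. Its kernel is spanned by a vector of the form $\psi_h^p\otimes1+o(1)$, uniformly in $p$.
\end{lemma}

\begin{proof}
The assertion does not depend on the inner product. We may therefore work in one trivialization, over a compact set of parameters, with the standard inner product. Let $Q=A_{p,h}+A_{p,h}^*$. We claim that there is an $\varepsilon>0$ such that for small $h$
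\begin{equation}\label{gap}
\|Qu\|\ge\varepsilon\sqrt h\,\|u\|\qquad\text{for all }u\perp\psi_h^p\otimes1.
\end{equation}
Otherwise there are sequences $h\to0$, $p\to p_0$, and unit vectors $u\perp\psi_h^p\otimes1$ with $\|Qu\|=o(\sqrt h)$. We omit the index of the sequences and write $y=(p,0)=(x_0,\xi_0)$ in a chart.

1. Let $v^j$ be the components of $v_p$ in a real orthonormal basis. The Clifford relations and \eqref{calculus} give
\[
\sum_j\|\Op_h(v^j)u\|^2=\|Qu\|^2+O(h)=O(h).
\]
An admissible function $a$ with $a(y)=0$ is a combination of the $v^j$ with admissible coefficients. Hence $\|\Op_h(a)u\|=O(\sqrt h)$. Take $\beta\in C_c^\infty(Y)$ supported over the chart and equal to $1$ near $(p_0,0)$, and apply this estimate to $1-\beta$, $(x-x_0)\beta$ and $(\xi-\xi_0)\beta$. If we write $\Op_h(\beta)u=U_h^yf$, we find
\[
\|u-U_h^yf\|=O(\sqrt h),\qquad \|wf\|+\|D_wf\|=O(1).
\]
Thus a subsequence of the $f$ converges in $L^2$ to a unit vector $f_0\perp\varphi_Z\otimes1$ with $wf_0,D_wf_0\in L^2$.

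2. Let $Q_0$ be the operator obtained from the linear function $\cl(\delta x,\delta\xi)$ on $E_{p_0}$ by substituting $w$ for $\delta x$ and $D_w$ for $\delta\xi$. For every Schwartz function $\varphi$, \eqref{taylor} gives
\[
\langle f_0,Q_0\varphi\rangle=\lim h^{-1/2}\langle u,QU_h^y\varphi\rangle=\lim h^{-1/2}\langle Qu,U_h^y\varphi\rangle=0.
\]
So $Q_0f_0=0$. Let $z_j$ be unitary complex coordinates on $E_{p_0}$, and let $a_j$ be the operator corresponding to $\bar z_j$. The $a_j$ span the same space as the components of $D_w-Zw$, and $[a_j,a_k^*]=\lambda\delta_{jk}$ with $\lambda>0$. Therefore
\[
Q_0=\sum_j(a_j^*\iota_j+a_j\iota_j^*),\qquad Q_0^2=\sum_ja_j^*a_j+\lambda\deg,
\]
where $\deg$ is the degree in the exterior algebra. It follows that $f_0$ is a multiple of $\varphi_Z\otimes1$. This contradiction proves \eqref{gap}.

3. On the odd part, \eqref{gap} shows that $A_{p,h}$ has a right inverse of norm $O(h^{-1/2})$. On the even part it shows that the kernel has dimension at most one. Finally, $A_{p,h}(\psi_h^p\otimes1)=O(h)$ by \eqref{taylor}. Hence a correction of size $O(\sqrt h)$ moves $\psi_h^p\otimes1$ into the kernel.
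\end{proof}

By Lemma~\ref{coherent}, a partition of unity and averaging give $C$-equivariant bundle maps $j_h:L\to\cH_B$ over $X_B$ such that the family $j_h(l)$ represents $l$, uniformly for $l$ in compact sets. By Lemma~\ref{oscillator}, the orthogonal projection of $j_h(l)\otimes1$ to $\ker A_{p,h}$ defines an equivariant isomorphism $L\cong\ker A_{\cdot,h}$ for small $h$. This proves \eqref{bott}, and Theorem~\ref{families} follows.

\section{Cyclic Homology and Reduction to Families}\label{sec4}

In this section $g$ is again of finite order. We use the mixed complexes of \cite{Lo}, with differentials $\mathsf b,\mathsf B$. For a mixed complex $\mathsf M$, we denote its periodic complex (the direct product) by $CP(\mathsf M)$. Tensor products of Fr\'echet spaces are completed projective tensor products. In degree $k$, the cyclic module of a crossed product $\cA\rtimes G$ is the direct sum of copies of $\cA^{\otimes(k+1)}$ indexed by $G^{k+1}$.

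Let $P$ be a free resolution of $\CC$ over $\CC[\Gamma]$. For a mixed complex of $\Gamma$-modules we put $\mathsf M_{h\Gamma}=\mathsf M\otimes_\Gamma P$, with the differential of $P$ added to $\mathsf b$. We use the Koszul sign rule and always write the coefficient complex first.

\paragraph{\bf The component of a conjugacy class.}
For a unital Fr\'echet $G$-algebra $\cA$, let $T_k(\cA)$ be the space of $C$-coinvariants of $\cA^{\otimes(k+1)}$. This is a cyclic module with the usual inner faces and degeneracies and with the cyclic operator
\[
(a_0,\dots,a_k)\longmapsto(g^{-1}(a_k),a_0,\dots,a_{k-1}).
\]
It carries an action of $\Gamma$, and it is a direct summand of the cyclic module of $\cA\rtimes C$. The cyclic module of $\cA\rtimes G$ splits according to the conjugacy class of the product of the group elements. The following description of the summands is known \cite{BN,Po}. We recall the maps because we need their naturality.

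\begin{lemma}\label{component}
The summand of the conjugacy class $\langle g\rangle$ is connected with $T(\cA)_{h\Gamma}$ by quasi-isomorphisms of mixed complexes, natural in $\cA$.
\end{lemma}

\begin{proof}
Let $\widetilde T_k$ be the $C$-coinvariants of $\cA^{\otimes(k+1)}\otimes\CC[G^{k+1}]$, with the diagonal cyclic structure. The map
\[
(a_0,\dots,a_k;\gamma_0,\dots,\gamma_k)\longmapsto
\gamma_k^{-1}g\,a_0\gamma_0\otimes\gamma_0^{-1}a_1\gamma_1\otimes\dots\otimes\gamma_{k-1}^{-1}a_k\gamma_k
\]
identifies the $\Gamma$-coinvariants $\widetilde T_\Gamma$ with the summand in question. Since $C$ is finite and central in $\Gamma$, the $\widetilde T_k$ are projective $\Gamma$-modules. The simplicial set $G^{\bullet+1}$ is contractible, so the map $\widetilde T\to T(\cA)$ which forgets the $\gamma_i$ is a $\mathsf b$-quasi-isomorphism by the Eilenberg--Zilber theorem. Hence both maps $\widetilde T_\Gamma\leftarrow\widetilde T_{h\Gamma}\to T(\cA)_{h\Gamma}$ are quasi-isomorphisms.
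\end{proof}

\paragraph{\bf The Chern character of a symbol.}
By the twisted Hochschild--Kostant--Rosenberg theorem \cite{BN,Po}, the map
\[
\epsilon:T(C^\infty(X))\longrightarrow(\Omega(F),0,d),\qquad (a_0,\dots,a_k)\longmapsto\frac1{k!}\,a_0\,da_1\cdots da_k\big|_F,
\]
is a quasi-isomorphism of mixed complexes. Place $\Omega^q(F)$ in homological degree $-q$. Poincar\'e duality on $F$ then gives
\begin{equation}\label{HP}
HP_1\bigl(\Omega(F)_{h\Gamma}\bigr)=\prod_{j\ge0}H_{2j-2m+1}(\Gamma;\Omega(F))=\prod_{j\ge0}H_{2j}(F_\Gamma).
\end{equation}
The ring $H^*(F_\Gamma)=H^*(\Gamma;\Omega(F))$ acts on these homology groups by the cap product. Integration of forms induces $\int_F:H_*(F_\Gamma)\to H_*(\Gamma)$. We write $\langle\tau,z\rangle$ for the component of degree zero of $\int_F\tau\cap z$. This is the usual duality between $H^*(F_\Gamma)$ and $H_*(F_\Gamma)$.

We use the cyclic Chern characters of invertible elements and idempotents
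\begin{align*}
\Ch u&=\sum_{k\ge0}(-1)^kk!\,\tr(u^{-1}\otimes u)^{\otimes(k+1)},\\
\Ch e&=\tr e+\sum_{k\ge1}(-1)^k\frac{(2k)!}{k!}\tr\bigl((e-\tfrac12)\otimes e^{\otimes2k}\bigr).
\end{align*}

\begin{definition}
Let $\sigma$ be an invertible matrix over $C^\infty(X)\rtimes G$. Map the $\langle g\rangle$-component of $\Ch\sigma$ to \eqref{HP} by Lemma~\ref{component} and $\epsilon$, and multiply its part in $H_{2j}(F_\Gamma)$ by $-(2\pi i)^{j-m}$. The result is denoted by $\ch_g\sigma$.
\end{definition}

\paragraph{\bf The analytic and the topological map.}
Fix $N>n$ and put $\Sigma=\Psi^0/\Psi^{-N}$. The quotient map has a continuous linear splitting, so we have an exact sequence
\begin{equation}\label{exact}
0\longrightarrow T^{\rm rel}\longrightarrow T(\Psi^0)\longrightarrow T(\Sigma)\longrightarrow0.
\end{equation}
The operators in $\Psi^{-N}$ are of trace class. The functional $a\mapsto\Tr(\Phi_ga)$ in degree zero defines a $\Gamma$-invariant morphism of mixed complexes $\Tr:T^{\rm rel}\to\CC$. We introduce two maps on $HP_1(T(\Sigma)_{h\Gamma})$.
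\begin{itemize}
\item The map $\mathfrak t$ takes values in $\prod_jH_{2j}(F_\Gamma)$. It is the composition of the principal symbol map, $\epsilon$, and multiplication by $-(2\pi i)^{j-m}$.
\item The map $\mathfrak a$ takes values in $HP_0(\CC_{h\Gamma})=\prod_lH_{2l}(\Gamma)$. It is the composition of the connecting map $\delta$ of \eqref{exact}, $\Tr$, and multiplication by $-(2\pi i)^l$.
\end{itemize}
For an invertible matrix $u$ over the quotient algebra of an extension, one has in the relative periodic homology
\begin{equation}\label{boundary}
\delta\Ch u=-\Ch(\Ind u),
\end{equation}
where $\Ind$ is the index map in $K$-theory, see \cite{Ni}. The sign is read off in degree zero: $\mathsf b(R\otimes D)=(1-DR)-(1-RD)$ for lifts $D$ of $u$ and $R$ of $u^{-1}$.

\begin{lemma}\label{goodwillie}
The map $\mathfrak t$ is an isomorphism. For each $l$ there is a $j_0$ such that the component of $\mathfrak a(z)$ in $H_{2l}(\Gamma)$ vanishes whenever $\mathfrak t(z)\in\prod_{j\ge j_0}H_{2j}(F_\Gamma)$.
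\end{lemma}

\begin{proof}
This is Goodwillie's argument \cite{Go}. Let $\mathsf F^p\subset T(\Sigma)_{h\Gamma}$ consist of the chains of total order at most $-p$. Then $\mathsf F^1$ is the kernel of the principal symbol map. The order filtration of $\Sigma$ splits linearly, so $\mathsf F^p/\mathsf F^{p+1}$ is the part of weight $p$ in $T(\operatorname{gr}\Sigma)_{h\Gamma}$. The weight defines a $G$-equivariant derivation of $\operatorname{gr}\Sigma$. By the Cartan homotopy formula, whose operators are continuous and equivariant, the periodicity operator $S$ vanishes on $HC_*(\mathsf F^p/\mathsf F^{p+1})$ for $p\ge1$. Moreover, $HC_k(\mathsf F^p)=0$ for $p>(k+1)N$. Hence for every $k$ there is an $r$ such that
\[
S^r:HC_{k+2r}(\mathsf F^1)\longrightarrow HC_k(\mathsf F^1)
\]
is zero. It follows that $HP_*(\mathsf F^1)=0$, which proves the first assertion.

For the second, take $k=2l+1$. The component of $\mathfrak a(z)$ in $H_{2l}(\Gamma)$ depends only on the image of $z$ in $HC_k$. If $j_0$ is large, the principal symbol of $z$ has zero image in $HC_{k+2r}$. The image of $z$ in $HC_{k+2r}$ then comes from $\mathsf F^1$, and its image in $HC_k$ is zero.
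\end{proof}

\begin{proposition}\label{key}
The class $\Td_g(\Phi)$ has only finitely many nonzero homogeneous components, and for all $z\in HP_1(T(\Sigma)_{h\Gamma})$
\begin{equation}\label{at}
\mathfrak a(z)=\int_F\Td_g(\Phi)\cap\mathfrak t(z).
\end{equation}
\end{proposition}

\begin{proof}
1. Take a principal $\Gamma$-bundle over a closed oriented manifold $B$ of dimension $2r$. For open $U\subset B$, let $\Psi^0(U)$ and $\Sigma(U)$ be the algebras of smooth sections of the associated flat bundles. We have a diagram of presheaves of mixed complexes
\begin{equation}\label{diagram}
\Omega(F_B|_U)\xleftarrow{\ \epsilon\ }T(\Sigma(U))\longleftarrow T(\Psi^0(U))\supset T^{\rm rel}(U)\xrightarrow{\ \Tr\ }\Omega(U).
\end{equation}
Here $\epsilon$ includes the principal symbol map, $T^{\rm rel}(U)$ is the kernel of the middle arrow, and
\[
\Tr(a_0,\dots,a_k)=\frac1{k!}\Tr(\Phi_ga_0\,da_1\cdots da_k),
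\]
with $d$ the flat connection. The trace property shows that $\Tr\circ\,\mathsf b=0$ and $\Tr\circ\,\mathsf B=d\circ\Tr$. Locally constant sections form a subdiagram of local systems
\[
\Omega(F)\longleftarrow T(\Sigma)\longleftarrow T(\Psi^0)\supset T^{\rm rel}\longrightarrow\CC,
\]
which is the diagram used to define $\mathfrak t$ and $\mathfrak a$.

2. Let $u:X_B\to GL(V)$ be as in Section~\ref{sec3}. It lifts to an invertible element $\tilde u$ of $(\Sigma(B)\otimes\End V)^C$, because the kernel of the principal symbol map is nilpotent. Replacing the matrix trace $\tr(\cdot)$ by $\tr(g_V\cdot)$ in $\Ch\tilde u$, we obtain a cycle $\Ch_g\tilde u$ in $CP(T(\Sigma(B)))$. In de Rham cohomology,
\begin{equation}\label{forms}
\begin{split}
\epsilon\Ch_g\tilde u&=-\sum_k(2\pi i)^{k+1}\ch_g(u)_{2k+1},\\
\Tr\delta\Ch_g\tilde u&=-\sum_k(2\pi i)^k\ch_g(\ind u)_{2k}.
\end{split}
\end{equation}
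The first formula is \eqref{oddch}. The second follows from \eqref{boundary}, applied to the algebras of $C$-invariant sections. Indeed, the index class is a difference of smooth invariant families of finite rank projections. For such a family $e$, the trace of $\Ch e$ is the form $\Tr(\Phi_gg_V\,e\exp(-e\,de\,de))$, which is the Chern--Weil form of its range up to the factors $(2\pi i)^k$.

3. Restrict $\Ch_g\tilde u$ to a finite good cover of $B$. This gives a class in the \v Cech complex of the presheaf $CP(T(\Sigma(\cdot)))$. On each intersection $U$ of the cover, the inclusion of constants $\Sigma\to\Sigma(U)$ is an equivariant smooth homotopy equivalence, so it induces a quasi-isomorphism of the periodic complexes. Our class therefore comes from a class $\zeta$ in the cohomology of $B$ with coefficients in the complex of local systems $CP(T(\Sigma))$.

The cap product with $[B]$, followed by the classifying map $B\to B\Gamma$, takes $\zeta$ to a class $z_u\in HP_1(T(\Sigma)_{h\Gamma})$. This operation is natural in the coefficient complex and commutes with connecting maps. By the commutativity of \eqref{diagram} with its subdiagram, the images of $\zeta$ in $H^*(B;\Omega(F))=H^*(F_B)$ and in $H^*(B)$ are the classes \eqref{forms}. Collecting the powers of $2\pi i$, we obtain
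\[
\mathfrak t(z_u)=(2\pi i)^r\ch_g(u)\cap[B],\qquad
\mathfrak a(z_u)=(2\pi i)^r\ch_g(\ind u)\cap[B].
\]
Thus \eqref{at} for $z=z_u$ follows from \eqref{RR}.

4. Every class in $H_{\rm odd}(\Gamma;\Omega(F))$ comes from a finite subcomplex of $B\Gamma$. Such a complex is a retract of a closed, stably parallelizable manifold $B$ of even dimension, namely the double of a regular neighborhood in some $\RR^{2r}$. The $\Gamma$-bundle extends to $B$. By Poincar\'e duality on $B$, our class has the form $\eta\cap[B]$ with $\eta\in H^{\rm odd}(F_B)$. The map
\[
\ch_g:K^1_C(X_B)\otimes\CC\longrightarrow H^{\rm odd}(F_B)
\]
is surjective by the localization theorem \cite{AS}. Hence the classes $\mathfrak t(z_u)$ span $\bigoplus_jH_{2j}(F_\Gamma)$. Since $\mathfrak t$ is injective, \eqref{at} holds whenever $\mathfrak t(z)$ has finitely many components.

5. By Step 4 and Lemma~\ref{goodwillie} with $l=0$, the class $\Td_g(\Phi)$ pairs trivially with $H_{2j}(F_\Gamma)$ for large $j$. So its components of large degree vanish. Consequently, in each fixed degree, both sides of \eqref{at} depend on only finitely many components of $\mathfrak t(z)$. Together with Step 4, this proves \eqref{at} for all $z$.
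\end{proof}

\section{Application to Elliptic $G$-operators}\label{sec5}

\paragraph{\bf Localized indices.}
We follow the definitions in \cite{SS}. A \emph{$G$-operator} is a square matrix $D=\sum D_\gamma\gamma$ over the algebraic crossed product $\Psi^0\rtimes G$. It acts on vectors over $\cH$ as $\sum D_\gamma\Phi_\gamma$. It is \emph{elliptic} if its principal symbol $\sigma(D)$ is invertible over $C^\infty(X)\rtimes G$. In this case $D$ is invertible over $\Sigma\rtimes G$, so there is a $G$-operator $R$ such that $1-RD$ and $1-DR$ have entries in $\Psi^{-N}\rtimes G$. For any $g\in G$, the \emph{localized index} is
\[
\ind_gD=\Tr_g(1-RD)-\Tr_g(1-DR),\quad\text{where }\Tr_g\Bigl(\sum K_\gamma\gamma\Bigr)=\sum_{\gamma\in\langle g\rangle}\Tr(K_\gamma\Phi_\gamma).
\]
Only finitely many conjugacy classes give a nonzero value, and the sum over all classes is the Fredholm index of $D$.

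The operator $D$ also has an index class $\Ind D=[e]-[e_0]\in K_0(\Psi^{-N}\rtimes G)$. Here $e$ is an idempotent, $e_0$ is a constant projection, and $\Tr_g(e-e_0)=\ind_gD$, see \cite{SS}. For $g$ of finite order, we take the $\langle g\rangle$-component of $\Ch(\Ind D)$, apply Lemma~\ref{component} and $\Tr$, and multiply the part of degree $2l$ by $(2\pi i)^l$. This gives a class
\[
\ch_g(\Ind D)\in\prod_{l\ge0}H_{2l}(\Gamma).
\]
Its component of degree zero is $\ind_gD$: the map in Lemma~\ref{component} sends $(a;\gamma)$ to $\gamma^{-1}ga\gamma$, on which $\Tr_g$ has the value $\Tr(\Phi_ga)$. Its pairings with $H^{2l}(\Gamma)$ are the higher indices of $D$ localized at $g$.

\paragraph{\bf The index formula.}
We can now prove our main result.

\begin{theorem}\label{main}
Let $G$ be an arbitrary discrete group of quantized canonical transformations, let $D$ be an elliptic $G$-operator, and let $g\in G$ have finite order. Then
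\[
\ch_g(\Ind D)=\int_F\Td_g(\Phi)\cap\ch_g\sigma(D).
\]
In particular,
\begin{equation}\label{formula}
\ind_gD=\bigl\langle\Td_g(\Phi),\ch_g\sigma(D)\bigr\rangle.
\end{equation}
\end{theorem}

\begin{proof}
The image of $D$ over $\Sigma\rtimes G$ is invertible. By Lemma~\ref{component}, the $\langle g\rangle$-component of its Chern character is a class $z\in HP_1(T(\Sigma)_{h\Gamma})$. The maps in that lemma are natural. Hence $\mathfrak t(z)=\ch_g\sigma(D)$ and, by \eqref{boundary}, $\mathfrak a(z)=\ch_g(\Ind D)$. It remains to apply Proposition~\ref{key}.
\end{proof}

Combined with the main theorem of \cite{SS}, formula \eqref{formula} also computes the localized algebraic index introduced there.

\begin{remark}
The Atiyah--Weinstein problem is recovered as follows. Let $\Theta$ be an elliptic quantized canonical transformation on $M$. The direct sum of $\Theta$ and a parametrix has index zero. After adding a smoothing operator, it generates a representation of $\mathbb Z$ on $M\sqcup M$. Consider the symbol which equals the generator of $\mathbb Z$ on the first copy and $1$ on the second. It is elliptic, and its index is $\ind\Theta$. Its Chern character is the fundamental class of the suitably oriented mapping torus of the contact transformation. Thus $\ind\Theta$ is the integral of $\ch(L)\Td(E)$ over this mapping torus, cf.~\cite{EpMe,LNT}.
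\end{remark}

\paragraph{\bf Elements of infinite order.}
We use the following theorem of \cite{OAI}: \emph{if $G$ is a discrete group, $f$ is an idempotent matrix over $\ell^1(G)$, and $g$ has infinite order, then $\sum_{\gamma\in\langle g\rangle}\tr f(\gamma)=0$.} For amenable groups, among others, it was proved earlier in \cite{BCM}.

\begin{proposition}\label{vanish}
If $D$ is elliptic and $g$ has infinite order, then $\ind_gD=0$.
\end{proposition}

\begin{proof}
Let $\mathcal B$ be the Banach convolution algebra of summable functions from $G$ to the trace class operators on $\cH$. The map $K_\gamma\gamma\mapsto(K_\gamma\Phi_\gamma)\otimes\gamma$ is a homomorphism $\Psi^{-N}\rtimes G\to\mathcal B$, and $\Tr_g$ comes from a continuous trace on $\mathcal B$. We may thus regard $e-e_0$ as a matrix over $\mathcal B$.

Let $\Pi$ run through finite rank orthogonal projections increasing to the identity of $\cH$. Then $\Pi(e-e_0)\Pi\to e-e_0$ in norm. For large $\Pi$, the holomorphic functional calculus applied to $e_0+\Pi(e-e_0)\Pi$ gives an idempotent
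\[
e'=(1-\Pi)e_0+f
\]
close to $e$. Here $f$ is an idempotent matrix over $\Pi\mathcal B\Pi$, which is a matrix algebra over $\ell^1(G)$. Close idempotents are similar, so $\Tr_g(e-e')=0$. Since $\Pi e_0$ is supported at the identity of $G$, we get
\[
\ind_gD=\Tr_g(e'-e_0)=\sum_{\gamma\in\langle g\rangle}\tr f(\gamma)=0.\qedhere
\]
\end{proof}

\begin{remark}\label{bass}
Let $M=\mathbb S^1$ and $\Phi_\gamma=1$. Choose $A\in\Psi^0$ elliptic of index one and an idempotent matrix $f$ over $\CC[G]$. Then $D=Af+1-f$ is elliptic, and $\ind_gD=\sum_{\gamma\in\langle g\rangle}\tr f(\gamma)$. So Proposition~\ref{vanish} implies the Bass conjecture for $\CC[G]$.
\end{remark}

\paragraph{\bf The Fredholm index.}
Theorem~\ref{main} and Proposition~\ref{vanish} give the following formula.

\begin{corollary}\label{fredholm}
For every discrete group $G$ and every elliptic $G$-operator $D$,
\[
\ind D=\sum_{\langle g\rangle}\bigl\langle\Td_g(\Phi),\ch_g\sigma(D)\bigr\rangle.
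\]
The sum is over the conjugacy classes of elements of finite order and has finitely many nonzero terms. If no nontrivial element of finite order has a fixed point in $S^*M$, in particular if $G$ is torsion free, then
\[
\ind D=\bigl\langle\ch(L)\Td(E),\ch_1\sigma(D)\bigr\rangle,
\]
where $\ch_1$ is the Chern character at the identity element.
\end{corollary}

\paragraph{\bf Symbols invertible in the $C^*$-crossed product.}
Now let $G$ be countable and $\Phi$ unitary. Suppose only that $\sigma(D)$ is invertible over the maximal crossed product $C(X)\rtimes_{\max}G$. Then $D$ is still Fredholm \cite{SSS}, but the cyclic Chern character of its symbol is not defined. It can be replaced by the Chern character of Baum and Connes \cite{BC} on the domain of the assembly map
\[
\mu:K_1^{\rm top}(G;C(X))\otimes\CC\longrightarrow K_1(C(X)\rtimes_{\max}G)\otimes\CC.
\]
We recall this character in the form that we need.

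For $g$ of finite order, let $\mathbf 1_g\in R(C)\otimes\CC$ be the characteristic function of $g$. Induction along the multiplication $\Gamma\times C\to G$ gives a transformation of homology theories on proper $G$-CW complexes $\mathcal Z$,
\[
\bigoplus_{\langle g\rangle}\mathbf 1_g\cdot K_*^{\Gamma\times C}(E\Gamma\times\mathcal Z^g;C(X))\otimes\CC\longrightarrow K_*^G(\mathcal Z;C(X))\otimes\CC.
\]
Here $C$ acts trivially on $E\Gamma$, and $\Gamma$ and $C$ depend on $g$. For $\mathcal Z=G/H$ with $H$ finite, this is the decomposition of $K_H^*(X)\otimes\CC$ over the conjugacy classes of $H$, which is given by the localization theorem. Hence it is an isomorphism for all $\mathcal Z$.

Take for $\mathcal Z$ the classifying space for proper actions, so that $\mathcal Z^g$ is contractible. As in Step 4 of the proof of Proposition~\ref{key}, Poincar\'e duality shows that the summand of $g$ consists of classes $x(B,u)$. Here $B$ is a closed, stably framed manifold of even dimension with a principal $\Gamma$-bundle, and $u\in\mathbf 1_g\cdot K^1_C(X_B)\otimes\CC$. The assignment
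\[
\ch_g^{\rm top}x(B,u)=|C|^{-1}\ch_g(u)\cap[B]
\]
identifies this summand with $\bigoplus_jH_{2j}(F_\Gamma)$. We let $\ch_g^{\rm top}$ be zero on the other summands.

\begin{theorem}\label{cstar}
Suppose that $[\sigma(D)]=\mu(x)$. Then
\[
\ind D=\sum_{\langle g\rangle}\bigl\langle\Td_g(\Phi),\ch_g^{\rm top}x\bigr\rangle,
\]
where the sum is over the conjugacy classes of elements of finite order. If $G$ has the Haagerup property, for instance if $G$ is amenable or free, then a unique such $x$ exists for every $D$ whose symbol is invertible over $C(X)\rtimes_{\max}G$.
\end{theorem}

\begin{proof}
Let $\partial$ be the index map of the extension
\[
0\longrightarrow\cK\otimes C^*(G)\longrightarrow\overline\Psi\rtimes_{\max}G\longrightarrow C(X)\rtimes_{\max}G\longrightarrow0,
\]
and let $\varepsilon:C^*(G)\to\CC$ be the trivial representation. Then $\ind D=\varepsilon_*\partial[\sigma(D)]$. By linearity, it suffices to compute $\varepsilon_*\partial\mu(x)$ for $x=x(B,u)$.

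For a $G$-$C^*$-algebra $\cA$, the Mishchenko bundle defines a map
\[
K_*^C(C(B;\cA_B))\longrightarrow K_*\bigl(C(B)\otimes(\cA\rtimes_{\max}G)\bigr).
\]
The class $\mu(x)$ is the product of the image of $u$ with the Dirac class of $B$. This construction is natural for equivariant extensions, so $\partial\mu(x)$ is obtained from $\ind u$ in the same way. After applying $\varepsilon$, we get the index of the Dirac operator on $B$ twisted by the $C$-invariant part of $\ind u$. Since $B$ is stably framed and $\ind u=\mathbf 1_g\cdot\ind u$, this index is
\[
\frac1{|C|}\sum_{c\in C}\int_B\ch_c(\ind u)=\frac1{|C|}\int_B\ch_g(\ind u)=\bigl\langle\Td_g(\Phi),\ch_g^{\rm top}x\bigr\rangle,
\]
by \eqref{RR}. The last assertion is the theorem of Higson and Kasparov \cite{HK} that, for groups with the Haagerup property, the assembly map to the maximal crossed product is an isomorphism for all coefficients.
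\end{proof}

\begin{remark}
Some hypothesis is needed in Theorem~\ref{cstar}. Let $G$ be an infinite group with property (T), $M=\mathbb S^1$ and $\Phi_\gamma=1$. For a finite symmetric generating set $\mathcal S$, put
\[
q=\Bigl(\frac12+\frac1{2|\mathcal S|}\sum_{s\in\mathcal S}s\Bigr)^k.
\]
For large $k$, the spectrum of $q$ lies in $[0,1/4]\cup\{1\}$ in $C^*(G)$, and in $[0,1/4]$ in $C^*_r(G)$. Consider the symbol $\sigma$ equal to $1-2e^{-ix}q$ for $\xi>0$ and to $1$ for $\xi<0$. It is invertible in the maximal crossed product. The corresponding operator on $\mathbb S^1$ has index $1$, because $q$ acts as the identity. But $\|\sigma-1\|\le1/2$ in the reduced crossed product, so the class of $\sigma$ there is zero. Thus, for every infinite group with property (T), the index of such operators is not determined by the class of the symbol in $K_1(C(X)\rtimes_rG)$. If the reduced assembly map is rationally injective, this also shows that $[\sigma]$ is not in the range of $\mu$.
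\end{remark}

\end{document}
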